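# A one-lemma proof of the averaged Poisson law for recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Todd proved that, for a class of mixing interval maps, the number of close returns of an orbit to its starting point converges in law to an averaged Poisson distribution. We give a short, elementary proof. It uses no time gaps, no Chen–Stein method and no moment computations. It also removes their short-return hypothesis and all regularity of the invariant density, and it needs only summable decay of correlations. Under the original hypotheses, the same inequality gives a polynomial error term and their almost sure upper bounds.

## 1. Introduction

Let $X\subset\mathbb R$ be an interval, and let $f:X\to X$ be a Borel map preserving a probability measure $d\mu=\rho\,dx$. We set $\rho=0$ outside $X$ and write

$$R_n(r,x)=\#\{1\le j\le n:\ |f^jx-x|\le r\},\qquad S_j(r)=\{x:\ |f^jx-x|\le r\}.$$

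### Known results

Holland and Todd [HT] call $(X,f,\mu)$ *hyperbolic recurrent* if $\mu$ is ergodic, $\rho$ has bounded variation, and the following two conditions hold.

**(A1)** There is an exponentially decaying $\Theta$ such that, for all $\varphi\in BV$ and $\psi\in L^1(\mu)$,
$$\Big|\int\varphi\cdot\psi\circ f^j\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le\Theta(j)\,\big(\operatorname{var}\varphi+\sup|\varphi|\big)\,\|\psi\|_{L^1(\mu)}.$$

**(A2)** There are $a,C>0$, $\beta_0\in(0,1)$ and a sequence $s_m\asymp m^{-a}$ such that $\mu(S_j(s_m))\le Cs_m^{\beta_0}$ for $1\le j\le(\log m)^2$.

Their main theorem [HT, Theorem 2.3] states that for such systems, for every $\tau>0$ and $k\ge0$,

$$\lim_{n\to\infty}\mu\Big\{x:\ R_n\Big(\frac{\tau}{2n},x\Big)=k\Big\}=\int_X\frac{\tau^k\rho(x)^{k+1}}{k!}\,e^{-\tau\rho(x)}\,dx. \tag{1}$$

The case $k=0$ was obtained earlier by Collet [C] for certain non-uniformly expanding maps, and by Pène and Saussol [PS] for billiards. Dolgopyat, Fayad and Liu [DFL] obtained a mixed Poisson law by factorial moments, assuming exponential mixing of all orders. Recently Zhao [Z] extended (1) to convergence to a Cox process. That work builds on the method of [HT], keeps its hypotheses, and adds $\psi$-mixing and a continuity condition on $\rho$.

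The only proof of (1) for all hyperbolic recurrent systems that I know is the one in [HT]. It first decouples the orbit from its starting point across a time gap of length $(\log n)^2$. It then applies the Poisson approximation theorem of Chazottes and Collet [CC], with a second gap $n^\gamma$ and a truncation level $\log n$. Finally it estimates three error terms, one of them by a covering argument that counts intervals with many short returns.

### What is new

Our only hypothesis is that there are numbers $\theta_j>0$ with $\sum_j\theta_j<\infty$ such that

$$|\mu(I\cap f^{-j}E)-\mu(I)\mu(E)|\le\theta_j\,\mu(E) \tag{M}$$

for all intervals $I$, all Borel sets $E$ and all $j\ge1$.

**Theorem 1.** *If (M) holds, then (1) holds for all $\tau>0$ and $k\ge0$.*

Taking $\varphi=\mathbf 1_I$ and $\psi=\mathbf 1_E$ in (A1) gives (M) with $\theta_j=3\Theta(j)$. So Theorem 1 contains the theorem of Holland and Todd. It does not need (A2), exponential decay, or even boundedness of $\rho$. Section 4 gives a map that satisfies (A1) but not (A2).

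The simplification comes from one observation. Split the event "more than $k$ visits to $B$" according to the time $j$ of the $(k+1)$-th visit *counted from the end*. Each piece has the form $f^{-j}E$ with $E\subset B$, so (M) applies to it directly, with error at most $\theta_j\mu(B)$. These errors are summable, so no gap is needed, and dominated convergence handles the short returns.

Section 2 is the complete proof. Beyond dominated convergence, it uses only Lebesgue's differentiation theorem and the convergence of binomial laws to the Poisson law. Sections 3 and 4 are supplements.

Several ingredients are borrowed:

- Freezing the centre of the ball on small cells goes back to [C] and is also used in [HT].
- For $k=0$, the one-step recursion in Lemma 2 is that of Hirata, Saussol and Vaienti [HSV].
- Decay against $L^1$ has been used to control returns to a fixed target, together with a gap, in [BSTV, AFV, RT].
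- Last-visit decompositions are classical in the theory of Markov chains.

## 2. Proof of Theorem 1

Let $b_{n,k}(p)$ be the probability that a binomial variable with parameters $n,p$ is at most $k$. Let $\pi_k(\lambda)=e^{-\lambda}\sum_{i=0}^k\lambda^i/i!$. For an interval $B$ put

$$N_m^B(x)=\#\{1\le j\le m:\ f^jx\in B\},$$

$$D(B)=\sum_{j\ge1}\min\big\{\theta_j\,\mu(B),\ \ \mu(B\cap f^{-j}B)+\mu(B)^2\big\}.$$

**Lemma 2.** *For all intervals $A\subset B$ and all $n,k\ge0$,*
$$\big|\mu(A\cap\{N_n^B\le k\})-\mu(A)\,b_{n,k}(\mu(B))\big|\le(2k+3)\,D(B).$$

*Proof.* Write $N_m=N_m^B$, $D=D(B)$, $p=\mu(B)$ and $F_{m,k}=\mu\{N_m\le k\}$. We may assume $p>0$.

If $N_m(x)>k$, then exactly one of the visits to $B$ up to time $m$ is followed by exactly $k$ more. Hence we have a disjoint union

$$\{N_m>k\}=\bigsqcup_{j=1}^m f^{-j}E_j,\qquad E_j=B\cap\{N_{m-j}=k\}.$$

By (M), the quantity $|\mu(A\cap f^{-j}E_j)-\mu(A)\mu(E_j)|$ is at most $\theta_jp$. It is also at most $\mu(B\cap f^{-j}B)+p^2$, because $A$ and $E_j$ lie in $B$. Sum over $j$, use invariance of $\mu$, and pass to complements:

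$$\big|\mu(A\cap\{N_m\le k\})-\mu(A)F_{m,k}\big|\le D. \tag{2}$$

This also holds trivially for $k=-1$.

Next, $N_{m+1}=(\mathbf 1_B+N_m)\circ f$, so invariance gives

$$F_{m+1,k}=F_{m,k}-\mu(B\cap\{N_m\le k\})+\mu(B\cap\{N_m\le k-1\}).$$

Applying (2) twice with $A=B$, we get

$$\big|F_{m+1,k}-(1-p)F_{m,k}-pF_{m,k-1}\big|\le2D.$$

The numbers $b_{m,k}(p)$ satisfy this recursion with no error, and they equal $F_{m,k}$ when $m=0$ or $k=-1$. Induction on $m$ gives

$$|F_{m,k}-b_{m,k}(p)|\le(k+1)\,\frac{2D}{p},$$

since $(1-p)(k+1)+pk+p=k+1$. Combine this with (2) and $\mu(A)\le p$. ∎

*Proof of Theorem 1.* Let $\omega(t)$ be the supremum of $\mu(I)$ over intervals of length at most $t$, and set

$$\eta(t)=\sum_{j\ge1}\min\big\{\theta_j,\ \mu(S_j(t))+\omega(t)\big\}.$$

**Step 1: $\eta(t)\to0$ as $t\to0$.** First, periodic points form a null set. Indeed, let $I$ be an interval with $\mu(I)<1$, and let $E=I\cap S_j(0)$. Then $E\subset I\cap f^{-mj}E$ for all $m$, so (M) gives $\mu(E)\le(\mu(I)+\theta_{mj})\mu(E)$. Letting $m\to\infty$ gives $\mu(E)=0$, and two such intervals cover $X$.

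Therefore $\mu(S_j(t))\to\mu(S_j(0))=0$ for each $j$. Also $\omega(t)\to0$. Since $\sum\theta_j<\infty$, dominated convergence gives $\eta(t)\to0$.

**Step 2: freezing the centre.** Fix $r>0$ and $0<\varepsilon\le1$. Partition $\mathbb R$ into cells $A=[a,a')$ of length $\varepsilon r$, and put

$$A^-=[a'-r,\ a+r],\qquad A^+=[a-r,\ a'+r].$$

The intervals $A^\pm$ have length $(2\pm\varepsilon)r\le3r$. For $x\in A$ we have $A\subset A^-\subset[x-r,x+r]\subset A^+$, and hence

$$N_n^{A^-}(x)\le R_n(r,x)\le N_n^{A^+}(x). \tag{3}$$

Fix a sign. Each point lies in at most $2/\varepsilon+2\le4/\varepsilon$ of the intervals $A^\pm$. Moreover $A^\pm\cap f^{-j}A^\pm\subset A^\pm\cap S_j(3r)$ and $\mu(A^\pm)\le\omega(3r)$. A sum of minima is at most the minimum of the sums, so

$$\sum_A D(A^\pm)\le\frac4\varepsilon\,\eta(3r).$$

Define $p^\pm(x)=\mu(A^\pm)$ for $x\in A$. Apply Lemma 2 to each pair $A\subset A^\pm$, sum over the cells, and use (3). This gives

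$$\int b_{n,k}(p^+)\,d\mu-\Delta\ \le\ \mu\{R_n(r,\cdot)\le k\}\ \le\ \int b_{n,k}(p^-)\,d\mu+\Delta, \tag{4}$$

where $\Delta=4(2k+3)\,\eta(3r)/\varepsilon$.

**Step 3: the limit.** For large $n$, take $r=\tau/(2n)$ and $\varepsilon=\sqrt{\eta(3r)}$. By Step 1, $\varepsilon\to0$ and $\Delta\to0$.

The intervals $A^\pm$ attached to $x$ contain $x$ and have length $(1+o(1))\tau/n$. By Lebesgue's differentiation theorem, $np^\pm(x)\to\tau\rho(x)$ for almost every $x$. At such points $b_{n,k}(p^\pm(x))\to\pi_k(\tau\rho(x))$.

By bounded convergence, both outer terms of (4) tend to $\int\pi_k(\tau\rho)\,d\mu$. Taking differences in $k$ gives (1). ∎

## 3. The error term and the almost sure bounds

The proof in [HT] also yields an error term, from which the authors derive almost sure bounds. Inequality (4) recovers both.

**Theorem 3.** *Assume (A1), (A2) and $\rho\in BV$, and put $\beta=\beta_0/4$. There is a constant $C$ such that, for all sufficiently small $r>0$ and all $n\ge1$, $k\ge0$,*
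$$\Big|\mu\{R_n(r,\cdot)\le k\}-\int\pi_k(2nr\rho)\,d\mu\Big|\le C\,(k+1+nr)\,r^\beta.$$

*Proof.* For small $t$, let $m$ be the largest integer with $s_m\ge t$. Then $t\asymp s_m\asymp m^{-a}$. Since $\rho$ is bounded, $\omega(t)=O(t)$. So (A2) and (A1) give

$$\eta(t)\le O\big((\log m)^2\,t^{\beta_0}\big)+\sum_{j>(\log m)^2}\theta_j=O(t^{2\beta}). \tag{5}$$

Take $\varepsilon=r^\beta$ in (4), so that $\Delta=O((k+1)r^\beta)$.

Le Cam's inequality [L] gives $|b_{n,k}(p)-\pi_k(np)|\le np^2$, and $|\pi_k'|\le1$. Since $p^\pm=O(r)$, it follows that

$$|b_{n,k}(p^\pm)-\pi_k(2nr\rho)|\le O(nr^2)+n\,|p^\pm-2r\rho|.$$

Comparing $A^\pm$ with $[x-r,x+r]$, we have

$$|p^\pm(x)-2r\rho(x)|\le\varepsilon r\|\rho\|_\infty+\int_{-r}^r|\rho(x+s)-\rho(x)|\,ds.$$

Finally, $\int|\rho(x+s)-\rho(x)|\,dx\le|s|\operatorname{var}_{\mathbb R}\rho$. Thus both integrals in (4) differ from $\int\pi_k(2nr\rho)\,d\mu$ by $O(nr\varepsilon+nr^2)=O(nr^{1+\beta})$. ∎

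**Remark.** Holland and Todd note that $L^1$ in (A1) may be replaced by $L^p$ with $1<p\le\infty$. Our proof covers this too, for bounded $X$. In that case (M) holds with right side $\theta_j$, so Lemma 2 holds with $\theta_j$ in place of $\theta_j\mu(B)$ in $D(B)$. Only $O(1/(\varepsilon r))$ cells meet $X$, so (4) holds with $O(\theta_j/t)$ in place of $\theta_j$ in $\eta(t)$. This does not affect (5). Hence Theorem 3 still holds, and so does (1).

The next statement is [HT, Theorem 2.8], except that part (b) no longer needs $\rho$ to be Hölder continuous. Put $M_n(x)=\min_{1\le j\le n}|f^jx-x|$.

**Corollary 4.** *Under the hypotheses of Theorem 3, each of the following conclusions holds for $\mu$-almost every $x$ and all sufficiently large $n$.*

*(a) If $2c\inf_X\rho>1$, then $M_n(x)<c\,(\log\log n)/n$.*

*(b) If $\sum_{l\ge1}\int e^{-\delta l^{\gamma_0}\rho}\,d\mu<\infty$ for every $\delta>0$, and $\gamma>\gamma_0$, then $M_n(x)<(\log n)^\gamma/(2n)$.*

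*(c) If $r_n>0$ is non-increasing and $\sum_n\int\mu([y-r_n,y+r_n])\,d\mu(y)<\infty$, then $M_n(x)>r_n$.*

Monotonicity in (c) is also assumed in the proof in [HT]. That part is essentially [KKP, Theorem C], and we include a proof for completeness.

*Proof.* For (a), choose $c'<c$ with $2c'\inf_X\rho>1$, choose $1<q<c/c'$, and put $u(n)=2c'\log\log n$. For (b), where necessarily $\gamma_0>0$, put $q=2$ and $u(n)=(\log n)^{\gamma_0}$. Theorem 3 with $k=0$ gives

$$\mu\Big\{M_n>\frac{u(n)}{2n}\Big\}\le\int e^{-u(n)\rho}\,d\mu+O(n^{-\beta/2}).$$

In both cases the right side is summable along $n_l=\lfloor q^l\rfloor$. By the Borel–Cantelli lemma, almost surely, for large $l$ and $n_l\le n<n_{l+1}$,

$$M_n\le M_{n_l}\le\frac{u(n_l)}{2n_l}\le(q+o(1))\,\frac{u(n)}{2n}.$$

This proves (a) and (b).

For (c), use the cells of Step 2 with $\varepsilon=1$. Up to an endpoint, $A^+$ is then the union of $A$ and its two neighbours. By (M) and the Cauchy–Schwarz inequality,

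$$\mu(S_j(r))\le\sum_A(\mu(A)+\theta_j)\,\mu(A^+)\le3\sum_A\mu(A)^2+3\theta_j\le3\int\mu([y-r,y+r])\,d\mu(y)+3\theta_j.$$

So $\sum_j\mu(S_j(r_j))<\infty$. Hence for almost every $x$ there is $J$ such that $|f^jx-x|>r_j\ge r_n$ whenever $J\le j\le n$. The finitely many distances with $j<J$ are almost surely positive, by Step 1. The summability hypothesis forces $r_n\to0$, so these distances also exceed $r_n$ for large $n$. ∎

The extension by inducing in [HT, Theorem 3.2] is a separate deduction from these results, and we do not revisit it.

## 4. A map satisfying (A1) but not (A2)

Partition $[0,1)$ into consecutive half-open intervals $I_2,I_3,\dots$, with $|I_l|$ proportional to $1/(l\log^2l)$. Let $f$ map the left half of $I_l$ onto $I_l$, and the right half onto $[0,1)$, both by increasing affine maps. The transfer operator is

$$P\varphi=\tfrac12\,\varphi\circ g+\tfrac12\sum_l|I_l|\,\varphi\circ h_l.$$

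Here $g$ is the increasing map formed by the inverses of the left branches. The $h_l$ are the inverses of the right branches, and their images are disjoint intervals. Hence $P1=1$ and

$$\operatorname{var}P\varphi\le\kappa\operatorname{var}\varphi,\qquad\kappa=\tfrac12\big(1+\max_l|I_l|\big)<1.$$

So Lebesgue measure is invariant and $\|P^j\varphi-\int\varphi\|_\infty\le\kappa^j\operatorname{var}\varphi$, which gives (A1).

On the other hand, $S_1(t)$ contains the left half of every $I_l$ with $|I_l|\le t$. For small $t$, its measure is therefore at least a constant times $1/\log(1/t)$, and (A2) fails. Theorem 1 still applies, and shows that $R_n(\tau/(2n),\cdot)$ converges in law to the Poisson distribution with mean $\tau$.
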